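\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}[1][Subproof]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\overline{G}}

\title{A short proof of the Erd\H{o}s--Hajnal property for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H{o}s--Hajnal conjecture predicts that excluding a fixed induced subgraph forces a clique or a stable set of polynomial size.
It was recently proved for all paths by Huang, Zhou and Zhou and, independently, by Nguyen.
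We give a short and self-contained proof of their theorem.
\end{abstract}

\section{Introduction}

A set of vertices is \emph{homogeneous} if it is a clique or a stable set.
By Ramsey's theorem \cite{ramsey}, large graphs have large homogeneous sets, but the random graphs of Erd\H{o}s \cite{erdos} show that in general one cannot expect more than logarithmic size.

Call a graph \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
Erd\H{o}s and Hajnal \cite{eh} found homogeneous sets of size $e^{\Omega(\sqrt{\log n})}$ in $n$-vertex $H$-free graphs, and proposed that a power of $n$ is the truth.

\begin{conjecture}[Erd\H{o}s--Hajnal \cite{eh}]\label{conj:eh}
For each graph $H$ there is $c>0$ such that all $H$-free graphs on $n$ vertices contain a homogeneous set of size at least $n^c$.
\end{conjecture}

A graph $H$ for which this holds is said to have the \emph{Erd\H{o}s--Hajnal property}.
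The substitution theorem of Alon, Pach and Solymosi \cite{aps}, together with the cases of the bull \cite{cs}, the five-cycle \cite{csss} and the five-vertex path \cite{nss7}, settles all graphs with at most five vertices.
For longer paths, Nguyen, Scott and Seymour \cite{nss5} obtained the bound $2^{(\log n)^{1-o(1)}}$.
The polynomial bound was then reached by Huang, Zhou and Zhou \cite{hzz} and by Nguyen \cite{nguyen}.
The purpose of this paper is to prove it more simply.

\begin{theorem}[\cite{hzz,nguyen}]\label{thm:main}
Let $s\ge1$ be an integer.
Then, for some $\tau_s>0$, each $P_s$-free graph $G$ contains a homogeneous set of size at least $|G|^{\tau_s}$.
\end{theorem}

The proof is by induction on $s$ and has two ingredients.
First, a $P_s$-free graph has many large disjoint sets such that, if one vertex is drawn at random from each, then every drawn vertex is likely to have many \emph{clones}: vertices with exactly its neighbors among the other drawn vertices (Section~\ref{sec:clones}).
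Second, if the drawn vertices contain induced copies of $P_{s-1}$ everywhere, then no vertex of the graph can distinguish many of them from their clones (Section~\ref{sec:mixed}).
Together these give either a large set that is very sparse or very dense, or a large set that is nearly a module (Section~\ref{sec:near}).
A minimal counterexample to a slightly stronger statement has neither (Section~\ref{sec:proof}).
The argument is effective, and gives $\tau_s\ge s^{-O(s)}$.

\paragraph{Earlier work.}
The proofs in \cite{hzz,nguyen} both draw on R\"odl's theorem \cite{rodl}, the substitution theorem, the comb lemma of \cite{csss}, and theorems on anticomplete pairs in sparse graphs.
In addition, \cite{hzz} uses modular decomposition and the reduction of \cite{hjz}, and \cite{nguyen} uses the theorem of Buci\'c, Fox and Pham \cite{bfp}.
We need none of these results.
The main saving comes from working with exact clones of a finite sample, so that densities between blocks never have to be controlled.
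A further proof, by a team at Google Research and DeepMind, is reported in \cite{nguyen}; we have not seen it and make no comparison with it.

Several of our ideas are borrowed.
Lemma~\ref{lem:clones} is a form of the Gy\'arf\'as path argument \cite{gyarfas}.
Carrying that argument along a whole blockade is in the spirit of Nguyen's bookkeeping blockades \cite{nguyen}, and the cut tree of \cite{hzz} also splits a set by the neighborhoods of outside vertices.
Lemma~\ref{lem:mixed} is adapted from the lemma on two-labeled lifts in \cite[Section~3]{hzz}, with its Ramsey construction replaced by a count like the one in \cite{aps}.
The combination of sampling and containers in Lemma~\ref{lem:near} is from \cite{bfp}.
The plan of finding either a more restricted subgraph or a block with few mixed vertices is due to Nguyen, Scott and Seymour \cite{nss6,nss7} (see also \cite{swz}).
Section~\ref{sec:proof} condenses their iterative sparsification \cite{nss4} into a single induction on the number of vertices, using the parameter $\alpha\omega$ as in \cite{csss}.

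\section{Preliminaries}

\subsection{Notation}

Graphs are finite, with no loops or parallel edges.
The symbols $|G|$, $\G$, $\Delta(G)$, $\alpha(G)$ and $\omega(G)$ denote the order, complement, maximum degree, stability number and clique number of $G$.
The neighborhood of $v$ is $N(v)$, and $P_s$ is the $s$-vertex path.
For a nonempty graph $G$ put
\[
 g(G)=\alpha(G)\,\omega(G),\qquad
 \Delta^*(G)=1+\min\{\Delta(G),\Delta(\G)\},\qquad
 \rho(G)=\frac{\Delta^*(G)}{|G|}\in(0,1].
\]
Thus $\rho(G)$ is small when $G$ is very sparse or very dense.
Neither $g$ nor $\Delta^*$ increases on passing to an induced subgraph.
For nonempty $X\subseteq V(G)$ we abbreviate $g(G[X])$ to $g(X)$, and similarly for other parameters.

Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
A vertex is \emph{mixed} on $C$ if it lies outside $C$ and is adjacent to some but not all vertices of $C$.
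A \emph{blockade} is a sequence $(B_1,\ldots,B_k)$ of disjoint nonempty vertex sets, its \emph{blocks}.
A \emph{transversal} of it is a set $\{z_1,\ldots,z_k\}$ with $z_j\in B_j$ for each $j$.

\begin{definition}
Let $A,B$ be disjoint vertex sets.
An \emph{$\ell$-tail for $(A,B)$} is an induced path $t_1\cdots t_\ell$, disjoint from $A\cup B$, such that $t_\ell$ is adjacent to every vertex of $A$ and there are no other edges between the path and $A\cup B$.
The empty path counts as a $0$-tail for every such pair.
\end{definition}

If $T$ is an $\ell$-tail for $(A,B)$ and $u\in A$, then $T$ followed by $u$ is an induced $P_{\ell+1}$, which we denote by $Tu$.

\subsection{Results we use}

We need two standard facts, and prove both.

\begin{lemma}\label{lem:pure}
If the disjoint nonempty sets $A,B$ are complete or anticomplete to each other, then $g(A\cup B)\ge g(A)+g(B)$.
\end{lemma}

\begin{proof}
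In the complete case, $\omega(A\cup B)=\omega(A)+\omega(B)$ and $\alpha(A\cup B)=\max\{\alpha(A),\alpha(B)\}$.
In the anticomplete case, exchange $\alpha$ and $\omega$.
\end{proof}

The second is a crude form of the container lemma of Kleitman and Winston \cite{kw}; compare \cite[Lemma~12]{bfp}.

\begin{lemma}\label{lem:containers}
Let $0<\eps<1$ and $R>0$, and let $r\ge1$ be an integer.
Suppose that $(1-\eps)^r|G|\le R$, and that $\rho(X)\ge\eps$ for every $X\subseteq V(G)$ with $|X|>R$.
Then $G$ has at most $2(|G|R)^r$ homogeneous sets of size $2r$.
\end{lemma}

\begin{proof}
We show by induction on $i\ge0$ that a set $X$ with $(1-\eps)^i|X|\le R$ contains at most $|G|^iR^r$ stable sets of size $i+r$.
The case $i=r$, applied to $G$ and to $\G$, gives the lemma.

For $i=0$ there are at most $|X|^r\le R^r$ such sets.
For $i\ge1$, list $X$ as $v_1,v_2,\ldots$ so that each $v_j$ has maximum degree in the subgraph induced on $X_j=\{v_j,v_{j+1},\ldots\}$.
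Let $Y_j$ be the set of nonneighbors of $v_j$ in $X_{j}\setminus\{v_j\}$.
Either $|Y_j|\le|X_j|\le R$, or $\rho(X_j)\ge\eps$ and so $|Y_j|\le(1-\eps)|X|$.
In both cases $(1-\eps)^{i-1}|Y_j|\le R$.
A stable set with first vertex $v_j$ has its other vertices in $Y_j$, so at most $|G|^{i-1}R^r$ stable sets of size $i+r$ start at $v_j$.
Now sum over $j$.
\end{proof}

\section{Clones in a random transversal}\label{sec:clones}

Here we establish the first ingredient.
From now on $h\ge2$ is a fixed integer, and the excluded path is $P_{h+1}$.

\begin{definition}
Let $Z=\{z_1,\ldots,z_k\}$ be a transversal of a blockade $(B_1,\ldots,B_k)$.
The \emph{clone sets} of $Z$ are $C_1,\ldots,C_k$, where $C_j$ consists of all vertices of $B_j$ that have the same neighbors as $z_j$ in $Z\setminus\{z_j\}$.
\end{definition}

\begin{lemma}\label{lem:clones}
Let $k\ge2$ be an integer, and let $G$ be a $P_{h+1}$-free graph with $n\ge2k$ vertices.
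Then $G$ has a blockade $(B_1,\ldots,B_k)$, with blocks of a common size $w\ge n/k^{5h}$, such that with probability at least $1-2/k$, all clone sets of a uniformly random transversal have size at least $w/k^5$.
\end{lemma}

\begin{proof}
For $\ell\ge0$ put $w_\ell=\lceil n/k^{5(\ell+1)}\rceil$.
Say that a blockade $(B_1,\ldots,B_k)$ has \emph{level $\ell$} if all its blocks have size $w_\ell$ and there is an $\ell$-tail for $(B_i,B_j)$ for every ordered pair of distinct $i,j$.
Level $0$ occurs because $kw_0\le n$.
If level $\ell$ occurs then $G$ has an induced $P_{\ell+1}$, so $\ell\le h-1$.
Choose a blockade $(B_1,\ldots,B_k)$ whose level $\ell$ is as large as possible, and put $w=w_\ell\ge n/k^{5h}$.

Fix $j$, and let $S\subseteq\bigcup_{i\ne j}B_i$.
Partition $B_j$ into \emph{$S$-classes} according to the \emph{trace} $N(b)\cap S$ of each $b\in B_j$.
A class is \emph{large} if it has at least $w/k^5$ vertices, and \emph{small} otherwise.

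\begin{claim}\label{clm:classes}
If $|S|<k$, then there are fewer than $k^2$ large $S$-classes.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{clm:classes}]
Suppose not.
A trace has one of at most $k$ possible sizes, so there are $k$ large classes $A_1,\ldots,A_k$ whose traces have the same size.
None of these traces contains another.
Hence, for every ordered pair of distinct $p,p'$, some $u\in S$ is complete to $A_p$ and anticomplete to $A_{p'}$.
Let $B_i$ be the block containing $u$, and let $T$ be an $\ell$-tail for $(B_i,B_j)$.
Since $T$ is disjoint from and anticomplete to $B_j\supseteq A_p\cup A_{p'}$, the path $Tu$ is an $(\ell+1)$-tail for $(A_p,A_{p'})$.
Every large class has at least $w_{\ell+1}$ vertices.
Shrinking $A_1,\ldots,A_k$ to this size gives a blockade of level $\ell+1$, a contradiction.
\end{subproof}

Now fix vertices $z_i\in B_i$ for all $i\ne j$.
Start with $S=\emptyset$, when the only class $B_j$ is large, and add these $k-1$ vertices to $S$ one at a time.
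At each step every class breaks into at most two classes.
So by Claim~\ref{clm:classes}, fewer than $k^2\cdot2w/k^5$ vertices pass from a large class to a small one in that step.
At the end, fewer than $2w/k^2$ vertices of $B_j$ lie in small classes.
The clone set $C_j$ is the final class containing $z_j$, and $z_j$ is uniform in $B_j$ and independent of the other $z_i$.
Thus $|C_j|<w/k^5$ with probability less than $2/k^2$.
A union bound over $j$ proves Lemma~\ref{lem:clones}.
\end{proof}

\section{Vertices mixed on many clone sets}\label{sec:mixed}

We turn to the second ingredient.
Its proof has to allow for the fact that nothing is known about the edges between two clones.

\begin{lemma}\label{lem:mixed}
Let $G$ be $P_{h+1}$-free, let $Z$ be a transversal of a blockade in $G$, and let $m\ge h$ be an integer.
Suppose that every $m$-subset of $Z$ contains an induced $P_h$.
Then each vertex of $G$ is mixed on fewer than $m^{2h^2}$ clone sets of $Z$.
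\end{lemma}

\begin{proof}
Fix $v\in V(G)$, and let $X$ be the set of all $z_j\in Z$ such that $v$ is mixed on $C_j$.
For each $x=z_j\in X$, choose $x'\in C_j$ so that $v$ is adjacent to exactly one of $x,x'$.
The vertices $x,x'$ $(x\in X)$ are all distinct, and
\begin{equation}\label{eq:clone}
 x'y\in E(G)\iff xy\in E(G)\qquad\text{for all distinct }x,y\in X.
\end{equation}
An induced path \emph{splits} $x\in X$ if it is a tail for $(\{x\},\{x'\})$ or for $(\{x'\},\{x\})$.
For $1\le\ell\le h$, let $f(\ell)$ be the least positive integer such that no induced $\ell$-vertex path of $G$ splits more than $f(\ell)$ vertices of $X$.
The one-vertex path $v$ splits all of $X$, so $|X|\le f(1)$.
An $h$-vertex path splits nothing, since $G$ is $P_{h+1}$-free, so $f(h)=1$.
We will show that
\begin{equation}\label{eq:rec}
 f(\ell)\le m^{h+2}f(\ell+1)\qquad(1\le\ell<h),
\end{equation}
which gives $|X|\le m^{(h+2)(h-1)}<m^{2h^2}$.

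Let $T=t_1\cdots t_\ell$ be an induced path.
Divide the vertices split by $T$ into the set $Y$ of those adjacent to $t_\ell$ and the set $Y_0$ of the others.
If $p_1\cdots p_h$ were an induced path in $Y_0$, then $t_\ell p_1'p_2\cdots p_h$ would be an induced $P_{h+1}$ by \eqref{eq:clone}.
Hence $|Y_0|<m$.

\begin{claim}\label{clm:reroute}
For every induced path $p_1\cdots p_h$ in $Y$, there are $i<j\le h-\ell$ such that $p_{j+\ell}\cdots p_{j+1}p_j'$ is an induced path that splits $p_i$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{clm:reroute}]
Consider the sequence of $h+1$ distinct vertices
\[
 t_1,\ldots,t_\ell,\ p_{h-\ell+1},\ p'_{h-\ell},\ldots,p'_1 .
\]
By \eqref{eq:clone} and the definition of $Y$, two of its terms that are not both primed are adjacent exactly when they are consecutive.
Since the sequence is not an induced path, there are $i<j\le h-\ell$ such that exactly one of $p_i'p_j'$ and $p_ip_j$ is an edge.
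By \eqref{eq:clone}, $p_j'$ is then adjacent to exactly one of $p_i'$ and $p_i$.
The vertices $p_{j+1},\ldots,p_{j+\ell}$ are nonadjacent to $p_i$, and hence to $p_i'$.
Finally, $p_{j+\ell}\cdots p_{j+1}p_j'$ is an induced path, again by \eqref{eq:clone}.
\end{subproof}

Let $M$ be the number of sequences $(p_1,\ldots,p_h)$ that form an induced path in $Y$.
Once $i$, $j$ and all terms other than $p_i$ are given, the $(\ell+1)$-vertex path in Claim~\ref{clm:reroute} is determined, and there are at most $f(\ell+1)$ choices for $p_i$.
Therefore
\[
 M\le\binom h2|Y|^{h-1}f(\ell+1).
\]
On the other hand, every $m$-subset of $Y$ contains an induced $P_h$.
So if $|Y|\ge m$, then
\[
 M\ge\binom{|Y|}{m}\Big/\binom{|Y|-h}{m-h}=\binom{|Y|}{h}\Big/\binom mh\ge\Bigl(\frac{|Y|}{m}\Bigr)^h .
\]
It follows that $|Y|\le\binom h2m^hf(\ell+1)$, a bound that also holds when $|Y|<m$.
As $|Y_0|<m$ and $1+\binom h2\le m^2$, the path $T$ splits at most $m^{h+2}f(\ell+1)$ vertices.
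This proves \eqref{eq:rec}, and with it Lemma~\ref{lem:mixed}.
\end{proof}

\section{Finding a near-module}\label{sec:near}

We now combine the two ingredients with the induction hypothesis.
Assume that $d\ge1$ is an integer such that
\begin{equation}\label{eq:ih}
 g(F)\ge|F|^{1/d}\qquad\text{for every nonempty $P_h$-free graph }F,
\end{equation}
and put $K=15dh^2$ and $a=5(h+1)K$.

\begin{lemma}\label{lem:near}
Let $q\ge3K$ be an integer, and let $G$ be a $P_{h+1}$-free graph with $n\ge1$ vertices.
Then $G$ has at least one of the following:
\begin{itemize}
\item[\textup{(N1)}] a set $X$ with $|X|\ge n/q^a$ and $\rho(X)\le1/q$;
\item[\textup{(N2)}] a set $C$ with $|C|=\lceil n/q^a\rceil$ on which at most $n/q$ vertices are mixed.
\end{itemize}
\end{lemma}

\begin{proof}
If $n\le q^a$, a single vertex gives (N2).
So suppose that $n>q^a$ and that (N1) fails.
Put
\[
 k=q^K,\qquad r=q^3,\qquad m=q^{7d}.
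\]
Then $q^a=k^{5h+5}$, $m\ge h$ and $m^{2h^2}\le k/q$.
Take $(B_1,\ldots,B_k)$ and $w$ from Lemma~\ref{lem:clones}, and let $W$ be the union of the blocks.

We apply Lemma~\ref{lem:containers} to $G[W]$ with $\eps=1/q$ and $R=w/k^2$.
Its first hypothesis holds because $|W|=kw$ and
\[
 (1-1/q)^{r}\le e^{-q^2}\le q^{-q}\le k^{-3}.
\]
Its second holds because $R\ge n/q^a$ and (N1) fails.
So $W$ contains at most $2(w^2/k)^r$ homogeneous sets of size $2r$.
Each of them lies in a random transversal with probability at most $w^{-2r}$, so the probability that the transversal contains one is at most $2k^{-r}\le2/k$.
Since $k>4$, Lemma~\ref{lem:clones} now shows that some transversal $Z$ has no homogeneous set of size $2r$ and has all its clone sets of size at least $w/k^5\ge n/q^a$.

Every $m$-subset $S$ of $Z$ satisfies $g(S)<4r^2\le q^7=m^{1/d}$, and so contains an induced $P_h$ by \eqref{eq:ih}.
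The clone sets are disjoint, so by Lemma~\ref{lem:mixed} each vertex of $G$ belongs to or is mixed on at most $m^{2h^2}\le k/q$ of them.
By averaging, there is $j$ such that at most $n/q$ vertices belong to or are mixed on $C_j$.
No other vertex is mixed on a subset of $C_j$.
Thus any subset of $C_j$ of size $\lceil n/q^a\rceil$ gives (N2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the assumption \eqref{eq:ih} and the constants $K$ and $a$.
To make the induction on the number of vertices work, we ask for more from graphs that are very sparse or very dense.
Define
\[
 \Phi(G)=\frac{|G|}{\rho(G)^{2a}}=\frac{|G|^{2a+1}}{\Delta^*(G)^{2a}}\ \ge\ |G|,
 \qquad \sigma=\frac1{32+\log_2K},\qquad \tau=\frac{\sigma}{2a+1}.
\]

\begin{lemma}\label{lem:step}
Every nonempty $P_{h+1}$-free graph $G$ satisfies $g(G)\ge\Phi(G)^\tau$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with $n=|G|$ minimum.
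A one-vertex graph has $g=\Phi=1$, so $n\ge2$.
Put $y=\rho(G)$ and $q=\lceil3K/y^2\rceil$.
Then $q\le4K/y^2$ and $\Phi(G)=n/y^{2a}\le nq^a$.
Apply Lemma~\ref{lem:near} with this $q$.

Suppose that $X$ is as in (N1).
Then $X\ne V(G)$, since $\rho(X)\le1/q<y$.
Also $\Phi(X)\ge(n/q^a)q^{2a}\ge\Phi(G)$.
By minimality, $g(G)\ge g(X)\ge\Phi(X)^\tau\ge\Phi(G)^\tau$, a contradiction.

So there is a set $C$ as in (N2).
The vertices outside $C$ that are not mixed on $C$ form two sets, one complete and one anticomplete to $C$.
Name them $A$ and $B$ so that $|A|\ge|B|$.
As $|C|\le1+n/q$ and $2/q\le y/4$, we have
\[
 |A|+|B|+1\ge n-2n/q\ge(1-y/4)n.
\]
A vertex of $C$ has degree at least $|B|$ in both $G$ and $\G$, so $|B|+1\le\Delta^*(G)=yn$.
Hence $|A|\ge(1-2y)n$.
Moreover $2|A|\ge3n/4-1\ge n/4$.
Writing $x=|A|/n$, we obtain $x\ge1/8$ and
\[
 \ln(1/x)\le\frac{1-x}{x}\le16y.
\]

Since $\Delta^*(A)\le\Delta^*(G)$, we have $\Phi(A)\ge x^{2a+1}\Phi(G)$.
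We also have $\Phi(C)\ge|C|\ge n/q^a\ge q^{-2a}\Phi(G)$.
The sets $A$ and $C$ are disjoint and nonempty, so minimality applies to both, and Lemma~\ref{lem:pure} gives
\[
 g(G)\ge g(A)+g(C)\ge\bigl(x^\sigma+q^{-\sigma}\bigr)\Phi(G)^\tau .
\]
By the choice of $\sigma$, we have $\sigma\le1/32$ and $(4K)^\sigma\le2$.
Therefore
\[
 x^\sigma\ge1-\sigma\ln(1/x)\ge1-y/2
 \qquad\text{and}\qquad
 q^{-\sigma}\ge(4K)^{-\sigma}y^{2\sigma}\ge y/2 .
\]
Thus $g(G)\ge\Phi(G)^\tau$, a contradiction.
This proves Lemma~\ref{lem:step}.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $s=1$ is trivial.
For each $s\ge2$ we find an integer $d_s\ge1$ such that $g(G)\ge|G|^{1/d_s}$ for all nonempty $P_s$-free graphs $G$.
A $P_2$-free graph has no edges, so we may take $d_2=1$.
Given $d_h$, assumption \eqref{eq:ih} holds with $d=d_h$.
Since $\Phi(G)\ge|G|$, Lemma~\ref{lem:step} allows us to take $d_{h+1}=\lceil1/\tau\rceil$.
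Finally $\max\{\alpha(G),\omega(G)\}\ge g(G)^{1/2}$, so the theorem holds with $\tau_s=1/(2d_s)$.
\end{proof}

The recursion above satisfies $d_{h+1}\le c_0h^3d_h\log_2(hd_h)$ for an absolute constant $c_0$.
Choose $c\ge5$ with $2^{c-5}\ge2c_0c$.
If $d_h\le h^{ch}$, then $d_{h+1}\le2c_0c\,h^{ch+5}\le h^{c(h+1)}$.
Hence $d_s\le s^{cs}$ for all $s\ge2$, which is the bound $\tau_s\ge s^{-O(s)}$ stated in the introduction.

\end{document}
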